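\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\cS{\mathcal{S}}
\newcommand\cU{\mathcal{U}}
\newcommand\fm{\mathfrak{m}}
\newcommand\nh{\hat n}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Transition probabilities for the quantum second Painlev\'e equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all transition probabilities of the quantum second Painlev\'e
equation in real time. This equation describes a quartic oscillator in a
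constant field, whose single well is turned into a double well at a constant
rate. For every value of the Planck constant and of the field, the
probabilities are given by the Al-Salam--Carlitz polynomials. The proof
constructs a conserved operator from the quantum Lax representation.
By a continuous limit, we also obtain the exact limit law of the outcome of
quantum annealing in the Curie--Weiss model, when the annealing time is
proportional to the number of spins.
\end{abstract}

\tableofcontents

\section{Introduction}

The second Painlev\'e equation, in the real form
\begin{equation}\label{PII}
\ddot x=2tx-2x^3+\alpha ,
\end{equation}
describes a particle whose potential well splits into two. R.~Haberman
showed that it governs the slow passage through a pitchfork bifurcation
\cite{Hab}. Its connection problem asks for the motion at $t=+\infty$ in
terms of the motion at $t=-\infty$. It was solved by A.~R.~Its and
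A.~A.~Kapaev \cite{IK}, \cite{Kap}, using the Lax pair of H.~Flaschka and
A.~C.~Newell \cite{FN}. H.~Nagoya later found that the equation can be
canonically quantized in such a way that its affine Weyl group symmetry and
its Lax representation both survive \cite{Nag}. That work is algebraic and
does not study the behaviour of solutions. It leads to the following
question: if the quantum particle starts in the $n$-th level of the single
well, with what probability does it end in the $k$-th level of the left or
the right well? We answer this question for all values of the parameters.

The same problem has been studied in physics, as the basic model of a
quantum system with all-to-all interaction driven through its critical point.
The standard example is quantum annealing in the Curie--Weiss, or
Lipkin--Meshkov--Glick, model. T.~Caneva, R.~Fazio and G.~E.~Santoro studied
it numerically \cite{CFS}. O.~L.~Acevedo et al.\ \cite{AQRJ} and N.~Defenu et
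al.\ \cite{DEKM} found that the excitations are governed by scaling functions
of the ratio of the annealing time to the size. Analytic results are
available in the harmonic approximation \cite{BFG}, \cite{DEKM}, and in the
semiclassical approximation, which is based on \eqref{PII} \cite{IT}; see
\cite{TSCS} for a classical model with broken symmetry. To our knowledge, the
transition probabilities have not been determined for the quartic oscillator
itself, or for the Curie--Weiss model.

We now state the results. Fix $\hbar>0$ and $\alpha\in\R$. On $L^2(\R)$, put
$p=-i\hbar\partial_x$ and
\begin{equation}\label{H}
H(t)=\frac12p^2+\frac12(x^2-t)^2-\alpha x .
\end{equation}
Let $\cU(t,s)$ be the propagator of $i\hbar\partial_t\psi=H(t)\psi$. Let
$\mathsf h_n^\omega$ ($n\ge0$) be the normalized eigenfunctions of
$p^2+\omega^2x^2$. The levels of the single well and of the two wells are
represented by
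\begin{equation}
\varphi_n(t)=\mathsf h_n^{\sqrt{-2t}}\quad(t<0),\qquad
\varphi_k^\pm(t)=\mathsf h_k^{2\sqrt t}(\,\cdot\mp\sqrt t\,)\quad(t>0).
\end{equation}
Put
\begin{equation}
q=e^{-\pi\hbar},\qquad a=-e^{-\pi\alpha},\qquad
(c;q)_k=\prod_{0\le j<k}(1-cq^j).
\end{equation}
The Al-Salam--Carlitz polynomials are defined by $U_{-1}=0$, $U_0=1$ and
\begin{equation}\label{rec}
\mu U_n(\mu)=U_{n+1}(\mu)+(1+a)q^nU_n(\mu)-aq^{n-1}(1-q^n)U_{n-1}(\mu).
\end{equation}
They are orthogonal for the probability measure which has mass $w_k^\pm$ at
the point $\mu_k^\pm$ (\cite{AC}, \cite[Section 18.1]{Ism}), where $k\ge0$ and
\begin{align}
\mu_k^+&=q^k,&
w_k^+&=\frac{q^k}{(q;q)_k\,(q/a;q)_k\,(a;q)_\infty},\\
\mu_k^-&=aq^k,&
w_k^-&=\frac{q^k}{(q;q)_k\,(aq;q)_k\,(1/a;q)_\infty}.
\end{align}
We set
\begin{equation}\label{P}
P^\pm_{k,n}=\frac{w_k^\pm\,U_n(\mu_k^\pm)^2}{(-a)^nq^{n(n-1)/2}(q;q)_n}.
\end{equation}

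\begin{theorem}\label{main1}
(1) For all $k,n\ge0$,
\[
\lim_{\substack{s\to-\infty\\ t\to+\infty}}
\bigl|\la\varphi_k^\pm(t),\cU(t,s)\varphi_n(s)\ra\bigr|^2=P^\pm_{k,n}.
\]

(2) For every $\psi\in L^2(\R)$, the limits of
$|\la\varphi_k^\pm(t),\cU(t,0)\psi\ra|^2$ as $t\to+\infty$ exist, and their
sum over $k$ and $\pm$ is $\|\psi\|^2$.
\end{theorem}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For $N$ spins, put
$S_1=\sum_j\sigma_1^{(j)}$ and $S_3=\sum_j\sigma_3^{(j)}$. Quantum annealing
in the Curie--Weiss model, with annealing time $T$ and longitudinal field
$\gamma$, is the evolution
\begin{equation}\label{CW}
i\partial_s\Psi=TH_N(s)\Psi,\qquad
H_N(s)=-(1-s)S_1-s\Bigl(\frac{S_3^2}{2N}+\gamma S_3\Bigr),\qquad 0\le s\le1 .
\end{equation}

\begin{theorem}\label{main2}
Let $T=4\hbar N$ and $\gamma T=4\alpha$. Let $\Psi(0)$ be a permutation
symmetric unit vector with $S_1\Psi(0)=(N-2n)\Psi(0)$. Then the probability
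that a measurement of $S_3$ in the state $\Psi(1)$ gives $\pm(N-2k)$
converges to $P^\pm_{k,n}$ as $N\to\infty$.
\end{theorem}

\begin{example}
For $n=0$ the initial state is the ground state, and $P^\pm_{k,0}=w_k^\pm$.
If $\gamma>0$, the probability that the annealing finds the ground state of
$H_N(1)$ therefore converges to
\[
\prod_{j\ge0}\bigl(1+e^{-\pi\gamma T/4}\,e^{-\pi jT/(4N)}\bigr)^{-1}.
\]
If $\gamma=0$, the probability of ending with exactly $k$ spins opposite to
the majority converges to
\begin{equation}\label{sym}
(q;q^2)_\infty\,\frac{q^k}{(q^2;q^2)_k},\qquad q=e^{-\pi T/(4N)}.
\end{equation}
\end{example}

Both theorems concern probabilities. We do not determine the phases of the
transition amplitudes.

Several other works are related to ours. C.~Sun and N.~A.~Sinitsyn
\cite{SS} and R.~K.~Malla et al.\ \cite{MCSS} solved driven models of
Tavis--Cummings type. Laws of the same kind as \eqref{sym} occur there, so
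the symmetric case could be anticipated from these papers by universality.
The use of a second, compatible Schr\"odinger equation to compute
Landau--Zener probabilities is due to Sinitsyn et al.\ \cite{SYCPS}.
Operator-valued Stokes matrices were studied by X.~Xu \cite{Xu}, and an
algebraic relation between quantized monodromy manifolds and the $q$-Askey
scheme was found by M.~Mazzocco \cite{Maz}. In imaginary time, the
Schr\"odinger equation of \eqref{H} is related to the equation of
A.~Bloemendal and B.~Vir\'ag for the Tracy--Widom laws \cite{BV},
\cite{GIKM}.

Our method follows the plan of Its and Kapaev, which is to evaluate a
conserved monodromy datum at both ends of the time axis. We apply it to
Nagoya's quantum Lax representation. In the real form \eqref{H}, the Lax
equation in the spectral parameter is itself a unitary evolution, and it
produces a bounded self-adjoint conserved operator. This operator becomes the
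Jacobi matrix of \eqref{rec} at $t=-\infty$, and it becomes diagonal at
$t=+\infty$.

Section \ref{sec2} constructs the conserved operator, computes its two
limits, and proves Theorem \ref{main1}. Section \ref{sec3} derives the quantum
Painlev\'e equation as a continuous limit of \eqref{CW} and proves Theorem
\ref{main2}. The Appendix collects three formulas on two-level systems.

\section{Quantum second Painlev\'e equation}\label{sec2}

\subsection{Hamiltonian}

Let $\partial=\partial_t+\frac i\hbar[H(t),\,\cdot\,]$ be the Heisenberg
derivation. Then $\partial x=p$ and $\partial p=2tx-2x^3+\alpha$. Put
\begin{gather*}
f_0=\tfrac12(x^2-t-ip),\qquad f_1=\tfrac12(x^2-t+ip),\qquad f_2=ix,\\
h=-\tfrac12i\hbar,\qquad \alpha_0=-\tfrac12(1+i\alpha),\qquad
\alpha_1=-\tfrac12(1-i\alpha).
\end{gather*}
We have $[f_1,f_0]=2hf_2$, $[f_0,f_2]=[f_2,f_1]=h$, and
\[
\partial f_0=f_0f_2+f_2f_0+\alpha_0,\qquad
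\partial f_1=-f_1f_2-f_2f_1+\alpha_1,\qquad \partial f_2=f_1-f_0 .
\]
This is the quantum Painlev\'e system of type $A_1^{(1)}$ of \cite{Nag}.

\begin{rem}
In these variables $q=e^{-2\pi ih}$ and
$a=e^{2\pi i\alpha_1}=e^{-2\pi i\alpha_0}$. The generators $s_0,s_1,\pi$ of
the extended affine Weyl group thus act by $a\mapsto1/a$, and this
substitution interchanges $P^+_{k,n}$ and $P^-_{k,n}$.
\end{rem}

We fix the analytic setting. Inner products are linear in the second
argument, and $\cS$ is the Schwartz space, scalar or $\C^2$-valued. Give $x$
the weight $1$ and $p$ the weight $2$, and put $R=p^2+x^4+1$. The domains of
the powers of $R$ have intersection $\cS$, and a polynomial in $x,p$ of weight
at most $4j$ maps the domain of $R^{m+j}$ continuously into that of $R^m$.

We use the following case of \cite[Theorem 1.2]{MR}. Let $\mathcal L(u)$ be a
smooth family of symmetric matrix polynomials in $x,p$, of bounded degree,
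such that $[\mathcal L(u),R]$ has weight at most $4$. Then
$i\partial_u\Psi=\mathcal L(u)\Psi$ has a unitary propagator, which preserves
$\cS$. Differentiating $\|R^m\Psi\|^2$ gives
\begin{equation}\label{Sob}
\|R^m\Psi(u)\|\le e^{C|u-u_0|}\|R^m\Psi(u_0)\|,
\end{equation}
where $C$ depends only on $m$ and on the size of the coefficients of
$[\mathcal L,R]$. By Duhamel's formula, solutions in $\cS$ depend smoothly on
parameters. The same formula gives, for any smooth $\cS$-valued function
$\Phi$ and any solution $\Psi$,
\begin{equation}\label{Duh}
\|(\Psi-\Phi)(u_2)\|\le\|(\Psi-\Phi)(u_1)\|
+\Bigl|\int_{u_1}^{u_2}\|(i\partial_u-\mathcal L)\Phi\|\,du\Bigr| .
\end{equation}
These facts apply to $H$, and to the operators $K$ and $A$ defined next.

\subsection{Lax representation}

\begin{definition}
For $z>0$ and $t\in\R$, define operators on $L^2(\R)\otimes\C^2$ by
\begin{align}
K(z,t)&=H(t)+\hbar(z\sigma_3+x\sigma_1),\\
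A(z,t)&=\Bigl(2zx-\frac\alpha{2z}\Bigr)\sigma_1-p\sigma_2
+(2z^2+t-x^2)\sigma_3 .
\end{align}
\end{definition}

This is the Lax pair of type $A_1^{(1)}$ in \cite{Nag}, written in the
Schr\"odinger picture and in the gauge of \cite{FN}. We check the
compatibility directly.

\begin{prop}\label{lax}
Every vector of $L^2(\R)\otimes\C^2$, given at one point $(z,t)$, extends to
a unique joint solution of
\begin{equation}\label{laxeq}
i\hbar\partial_t\Psi=K\Psi,\qquad i\partial_z\Psi=A\Psi
\end{equation}
on the half plane $z>0$. The norm of this solution is constant.
\end{prop}

\begin{proof}
Write $A=\sum A_j\sigma_j$. Since $i[A_1,A_2]=2\hbar z$,
$i[A_2,A_3]=2\hbar x$ and $[A_3,A_1]=0$, we have
\[
A^2=A_1^2+A_2^2+A_3^2+2\hbar(z\sigma_3+x\sigma_1)
=2K+4z^4+4z^2t+\frac{\alpha^2}{4z^2}.
\]
Hence $[K,A]=0$. Also $\partial_zK=\hbar\sigma_3=\hbar\partial_tA$, so that
$[i\hbar\partial_t-K,\,i\partial_z-A]=0$.

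For a datum in $\cS$, solve first the $z$-equation at the initial time, and
then the $t$-equation for each $z$. The function $(i\partial_z-A)\Psi$ solves
the $t$-equation with zero initial value, so it vanishes. The general case
follows by density.
\end{proof}

\subsection{Conserved operator}

We study the $z$-equation at its two ends, beginning with $z=0$.

\begin{lemma}\label{zero}
For two solutions $\Psi,\Psi'$ of the $z$-equation, the limit
\[
\fm(\Psi,\Psi')=\lim_{z\to0}\la\Psi(z),\sigma_1\Psi'(z)\ra
\]
exists. For joint solutions of \eqref{laxeq}, it does not depend on $t$.
\end{lemma}

\begin{proof}
By density, we may take solutions in $\cS$. The singular term
$-\alpha\sigma_1/(2z)$ of $A$ commutes with $R$. By \eqref{Sob}, the solutions
therefore stay bounded in $\cS$ as $z\to0$. This term also commutes with
$\sigma_1$, so
$\partial_z\la\Psi,\sigma_1\Psi'\ra=i\la\Psi,[A,\sigma_1]\Psi'\ra$ is bounded
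near $z=0$, and the limit exists. For joint solutions,
$\partial_t\la\Psi,\sigma_1\Psi'\ra=iz\la\Psi,[\sigma_3,\sigma_1]\Psi'\ra$,
which tends to $0$ uniformly in $t$.
\end{proof}

The next lemma is used for $z\to\infty$, and again for $t\to\pm\infty$. Let
$e_1,e_2$ be the standard basis of $\C^2$.

\begin{lemma}\label{dec}
Consider a unitary evolution
\[
i\partial_z\Psi=\begin{pmatrix}D+W&V\\V^*&-D-W\end{pmatrix}\Psi,
\]
where $D(z)\ne0$ is a real number, and $V(z)$ and $W(z)=W(z)^*$ are
polynomials in $x,p$. For $\varphi\in\cS$ and a real function $\lambda(z)$,
put
\begin{align*}
\chi&=\frac{V^*\varphi}{2D}-\frac{WV^*\varphi}{4D^2},\\
r_1&=\Bigl(\lambda-W-\frac{VV^*}{2D}\Bigr)\varphi+\frac{VWV^*\varphi}{4D^2},
\qquad
r_2=\lambda\chi+i\partial_z\chi-\frac{W^2V^*\varphi}{4D^2}.
\end{align*}
Then the evolution from $z_1$ to $z_2$ maps $\varphi\otimes e_1$ to
$\exp\bigl(-i\int_{z_1}^{z_2}(D+\lambda)\,dz\bigr)\,\varphi\otimes e_1$, up to
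an error of norm at most
\[
\|\chi(z_1)\|+\|\chi(z_2)\|
+\Bigl|\int_{z_1}^{z_2}(\|r_1\|+\|r_2\|)\,dz\Bigr| .
\]
The same holds for $\varphi\otimes e_2$, with $(D,W,V)$ replaced by
$(-D,-W,V^*)$.
\end{lemma}

\begin{proof}
Substituting $e^{-i\int(D+\lambda)}(\varphi,\chi)$ into the equation leaves
the remainder $e^{-i\int(D+\lambda)}(r_1,r_2)$. Apply \eqref{Duh}. For $e_2$,
conjugate the equation by $\sigma_1$.
\end{proof}

For the operator $A$ we take
\begin{equation}\label{DWV}
D=2z^2+t,\qquad W=-x^2,\qquad V=2zx-\frac\alpha{2z}+ip .
\end{equation}
Then
\begin{equation}\label{eff}
W+\frac{VV^*}{2D}
=\frac1{2D}\Bigl(p^2-2tx^2-2\alpha x+\frac{\alpha^2}{4z^2}+2\hbar z\Bigr).
\end{equation}
With $V^*V$ in place of $VV^*$, the term $2\hbar z$ changes sign. Put
$\Theta(z,t)=\frac23z^3+tz+\frac\hbar2\log z$.

\begin{lemma}\label{inf}
For $t\in\R$ and $\varphi\in\cS$, the $z$-equation has a unique solution
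$\Psi_{t,\varphi}$ such that
\[
\|\Psi_{t,\varphi}(z)-e^{-i\Theta(z,t)}\varphi\otimes e_1\|\to0
\qquad(z\to\infty).
\]
For fixed $s$, the function
$(z,t)\mapsto\Psi_{t,\,\cU(t,s)\varphi}(z)$ is a joint solution of
\eqref{laxeq}.
\end{lemma}

\begin{proof}
Take $\lambda=\hbar/(2z)$ in Lemma \ref{dec}. By \eqref{eff}, we have
$\chi=O(z^{-1})$ and $r_1,r_2=O(z^{-2})$. The solutions which equal
$e^{-i\Theta}\varphi\otimes e_1$ at $z=z_1$ therefore converge as
$z_1\to\infty$, and their limit is $\Psi_{t,\varphi}$. Uniqueness follows from
unitarity.

Let $\Psi$ be the joint solution which equals $\Psi_{s,\varphi}$ at time $s$,
and put $\psi=\cU(t,s)\varphi$. The function
$e^{-iz(t-s)}(\psi,\,x\psi/(2z))$ satisfies the $t$-equation up to
$O(z^{-1})$, locally uniformly in $t$. By \eqref{Duh},
$\Psi(z,t)-e^{-i\Theta(z,t)}\psi\otimes e_1\to0$ as $z\to\infty$. Hence
$\Psi(\cdot,t)=\Psi_{t,\psi}$.
\end{proof}

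\begin{definition}
Define self-adjoint operators $X(t)$ and $Y(t)$ on $L^2(\R)$ by
\begin{equation}\label{XY}
\la\varphi,X(t)\varphi'\ra=\fm(\Psi_{t,\varphi},\Psi_{t,\varphi'}),\qquad
Y(t)=\frac{(1-a)X(t)+1+a}{2q}.
\end{equation}
\end{definition}

The map $\varphi\mapsto\Psi_{t,\varphi}(z)$ is a linear isometry, so
$\|X(t)\|\le1$. Lemmas \ref{zero} and \ref{inf} give the conservation law
\begin{equation}\label{cons}
Y(t)\,\cU(t,s)=\cU(t,s)\,Y(s).
\end{equation}

\subsection{The single well}

In this subsection and the next, $L\ge1$ is a cutoff, and $|t|$ is large
depending on $L$. Constants in $O(\cdot)$ do not depend on $t$, $z$ or $L$. We
write $\approx$ for equality up to an error whose upper limit as
$|t|\to\infty$ tends to $0$ as $L\to\infty$.

\begin{prop}\label{minus}
Write $Y_{mn}(t)=\la\varphi_m(t),Y(t)\varphi_n(t)\ra$. As $t\to-\infty$,
\[
Y_{nn}\to(1+a)q^n,\qquad
|Y_{n+1,n}|^2\to-aq^n(1-q^{n+1}),\qquad
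Y_{mn}\to0\quad(|m-n|\ge2).
\]
\end{prop}

\begin{proof}
Put $\tau=-t$ and $z_0=\sqrt{\tau/2}$, so that $D=2(z^2-z_0^2)$. In the
variable $\xi=\tau^{1/4}x$, each $\varphi_n$ is a fixed Schwartz function.
Thus, when a polynomial in $x,p$ acts on $\varphi_n$, each $x$ counts as
$\tau^{-1/4}$ and each $p$ as $\tau^{1/4}$. We follow
$\Psi_n=\Psi_{t,\varphi_n}$ from $z=\infty$ down to $z=0$.

\medskip
\emph{Step 1: the intervals $[z_0+L\tau^{-1/4},\infty)$ and
$[L/\tau,\,z_0-L\tau^{-1/4}]$.}
Apply Lemma \ref{dec} to $\varphi_n\otimes e_1$, with the data \eqref{DWV} and
\[
\lambda=\frac1{2D}\Bigl(\hbar\sqrt{2\tau}\,(2n+1)+\frac{\alpha^2}{4z^2}
+2\hbar z\Bigr).
\]
By \eqref{eff}, the first term of $r_1$ equals $\alpha x\varphi_n/D$. On both
intervals $W=O(\tau^{-1/2})$ and $W/D=O(1)$.

For $z\ge z_0/2$, put $d=|z-z_0|$. Then $|D|=2d(z+z_0)$,
$V=O(\tau^{-1/4}(z+z_0))$ and $\partial_zV=O(\tau^{-1/4})$. Hence
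\[
\lambda=O(d^{-1}),\qquad \chi=O(\tau^{-1/4}d^{-1}),\qquad
\partial_z\chi,\ r_1,\ r_2=O(\tau^{-1/4}d^{-2}).
\]
For $L/\tau\le z\le z_0/2$, we have $|D|\asymp\tau$,
$V=O(\tau^{1/4}+z^{-1})$ and $\partial_zV=O(\tau^{-1/4}+z^{-2})$. Hence
\begin{gather*}
\lambda=O(\tau^{-1/2}+\tau^{-1}z^{-2}),\qquad
\chi=O(\tau^{-3/4}+\tau^{-1}z^{-1}),\\
\partial_z\chi,\ r_1,\ r_2=O(\tau^{-5/4}+\tau^{-1}z^{-2}).
\end{gather*}
The total error in Lemma \ref{dec} is therefore $O(L^{-1}+\tau^{-3/4})$. The
same estimates hold for $\varphi_n\otimes e_2$. So, across either interval,
each vector $\varphi_n\otimes e_j$ is only multiplied by a phase, up to this
error.

\medskip
\emph{Step 2: the interval $|z-z_0|\le L\tau^{-1/4}$.}
Put $z=z_0+\tau^{-1/4}u$ and $\eta=-i\hbar\partial_\xi$. The generator of the
evolution in $u$ is $\tau^{-1/4}A$. On each Hermite function it converges,
uniformly for $|u|\le L$, to
\[
\begin{pmatrix}2\sqrt2\,u&\sqrt2\,\xi+i\eta\\
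\sqrt2\,\xi-i\eta&-2\sqrt2\,u\end{pmatrix}.
\]
This operator preserves the span of $\varphi_n\otimes e_1$ and
$\varphi_{n+1}\otimes e_2$. With a suitable choice of phases, it acts there as
$2\sqrt2\,u\sigma_3+g\sigma_1$, where $g^2=2\sqrt2\,\hbar(n+1)$. By
\eqref{Duh}, Lemma \ref{two}(1) and Step 1,
\begin{equation}\label{split}
\Psi_n(L/\tau)\approx c_n\,\varphi_n\otimes e_1+d_n\,\varphi_{n+1}\otimes e_2,
\qquad |c_n|^2=q^{n+1},\quad |d_n|^2=1-q^{n+1}.
\end{equation}
The phases of $c_n$ and $d_n$ depend on $\tau$ and $L$.

\medskip
\emph{Step 3: the interval $(0,L/\tau]$.}
Put $z=u/\tau$. On $\varphi_n\otimes\C^2$, the generator $\tau^{-1}A$ equals
$-\sigma_3-\alpha\sigma_1/(2u)$ up to an error which tends to $0$ uniformly on
$(0,L]$. By \eqref{Duh} and Lemma \ref{two}(2), solutions with values
$\varphi_m\otimes y$ and $\varphi_n\otimes y'$ at $z=L/\tau$ satisfy
$\fm\approx\delta_{mn}\la y,\rho\,y'\ra$. Here $\rho$ is a Hermitian matrix,
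depending on $L$, with
\[
\rho_{11}=-\rho_{22}\approx\frac{1+a}{1-a},\qquad
|\rho_{12}|\approx\frac{2\sqrt{-a}}{1-a}.
\]

Combining this with \eqref{split}, we obtain
\begin{gather*}
\la\varphi_n,X\varphi_n\ra\approx\frac{1+a}{1-a}(2q^{n+1}-1),\\
|\la\varphi_{n+1},X\varphi_n\ra|\approx|c_{n+1}d_n\rho_{12}|
\approx\frac{2\sqrt{-a}}{1-a}\sqrt{q^{n+2}(1-q^{n+1})},
\end{gather*}
and $\la\varphi_m,X\varphi_n\ra\approx0$ for $|m-n|\ge2$. The left sides do
not depend on $L$, so these relations are limits as $\tau\to\infty$. Now use
\eqref{XY}.
\end{proof}

We also need to know that no state escapes to infinitely high levels.

\begin{lemma}\label{tight}
For $\psi\in\cS$, the sum $\sum_nn\,|\la\varphi_n(t),\cU(t,0)\psi\ra|^2$ stays
bounded as $t\to-\infty$.
\end{lemma}

\begin{proof}
Let $\|\psi\|=1$ and $\tau=-t$. Let $\la\cdot\ra$ denote the expectation in
the state $\cU(-\tau,0)\psi$. Put $\Sigma=\frac12(xp+px)$ and
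\[
E=\Bigl\la\frac{p^2}2+\tau x^2+\frac{x^4}2\Bigr\ra,\qquad
F=E-\alpha\la x\ra-\frac{\la\Sigma\ra}{4\tau}.
\]
We have $E\ge\hbar\sqrt{\tau/2}$. Hence
$|\la x\ra|\le\sqrt{E/\tau}=O(E\tau^{-3/4})$. Also
$|\la\Sigma\ra|\le E/\sqrt{2\tau}$. Thus $F=E(1+O(\tau^{-3/4}))$.

The Heisenberg equations give
\[
\frac d{d\tau}(E-\alpha\la x\ra)=\la x^2\ra,\qquad
\frac d{d\tau}\la\Sigma\ra=-\la p^2-2x^4-2\tau x^2+\alpha x\ra .
\]
Therefore
\[
\frac{dF}{d\tau}
=\frac{\la p^2+2\tau x^2-2x^4+\alpha x\ra}{4\tau}+\frac{\la\Sigma\ra}{4\tau^2}
\le\frac F{2\tau}\bigl(1+O(\tau^{-3/4})\bigr).
\]
It follows that $E=O(\sqrt\tau)$. Since $\frac12p^2+\tau x^2$ has the
eigenvalue $\hbar\sqrt{2\tau}\,(n+\frac12)$ on $\varphi_n$, this proves the
lemma.
\end{proof}

\subsection{The double well}

\begin{prop}\label{plus}
As $t\to+\infty$, we have
$\la\varphi_k^\pm(t),Y(t)\varphi_k^\pm(t)\ra\to\mu_k^\pm$.
\end{prop}

\begin{proof}
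We first treat $\varphi_k^+$. Put $y=x-\sqrt t$. On $\varphi_k^+$, each $y$
counts as $t^{-1/4}$ and each $p$ as $t^{1/4}$. Put $\varrho=\sqrt{t+z^2}$,
and define $\theta\in(0,\pi/2)$ by $\sin\theta=\sqrt t/\varrho$ and
$\cos\theta=z/\varrho$. Substitute
$\Psi=e^{-i\theta\sigma_2/2}\widetilde\Psi$. This rotation tends to the
identity as $z\to\infty$. As $z\to0$, it turns the observable $\sigma_1$ into
$\sigma_3$. Since $\partial_z\theta=-\sqrt t/\varrho^2$, the equation for
$\widetilde\Psi$ has the form of Lemma \ref{dec}, with
\begin{gather*}
D=2z\varrho,\qquad W=-\frac{zy^2}\varrho-\frac{\alpha\sqrt t}{2z\varrho},
\qquad V=V_0+V_1,\\
V_0=2\varrho y+ip,\qquad
V_1=\frac{\sqrt t\,y^2-\alpha/2}\varrho-\frac{i\sqrt t}{2\varrho^2}.
\end{gather*}

\medskip
\emph{Step 1: the interval $[Lt^{-1/4},\infty)$.}
We have
\[
W+\frac{V_0V_0^*}{2D}
=\frac{p^2+4ty^2+2\hbar\varrho-2\alpha\sqrt t}{4z\varrho}.
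\]
This operator acts on $\varphi_k^+$ as a real scalar $\lambda=O(z^{-1})$,
which we use in Lemma \ref{dec}. On the present interval,
\[
V_0=O(\varrho t^{-1/4}),\qquad V_1=O(\varrho^{-1}),\qquad W=O(t^{1/4}),\qquad
W/D=O(1),
\]
and differentiation in $z$ improves each of these bounds by a factor
$z^{-1}$. Hence
\[
\chi=O(t^{-1/4}z^{-1}),\qquad r_1,\ r_2=O(t^{-1/4}z^{-2}).
\]
So, at $z=Lt^{-1/4}$, the solution $\widetilde\Psi$ corresponding to
$\Psi_{t,\varphi_k^+}$ equals $\varphi_k^+\otimes e_1$ up to a phase and an
error $O(L^{-1})$.

\medskip
\emph{Step 2: the interval $(0,Lt^{-1/4}]$.}
Put $z=t^{-1/4}u$, $y=t^{-1/4}\xi$ and $\eta=-i\hbar\partial_\xi$. Note that
$\sqrt t/\varrho=1+O(u^2t^{-3/2})$. On each Hermite function, the generator of
the evolution in $u$ is therefore
\[
\begin{pmatrix}2u-\alpha/(2u)&2\xi+i\eta\\
2\xi-i\eta&-2u+\alpha/(2u)\end{pmatrix},
\]
up to an error which tends to $0$ uniformly on $(0,L]$. On the span of
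$\varphi_k^+\otimes e_1$ and $\varphi_{k+1}^+\otimes e_2$, this is the system
of Lemma \ref{two}(3) with $g^2=4\hbar(k+1)$. By \eqref{Duh},
\begin{equation}\label{Xplus}
\la\varphi_k^+,X\varphi_k^+\ra\to2\,\frac{q^{k+1}-a}{1-a}-1 .
\end{equation}
By \eqref{XY}, this is the assertion for $\varphi_k^+$.

Finally, let $\Pi$ be the reflection $x\mapsto-x$. Conjugation by
$\Pi\otimes\sigma_3$ changes $\alpha$ into $-\alpha$ in $A$, and changes
$\sigma_1$ into $-\sigma_1$. Hence $X_\alpha(t)=-\Pi X_{-\alpha}(t)\Pi$.
Applying \eqref{Xplus} with $1/a$ in place of $a$, we get
\[
\la\varphi_k^-,X\varphi_k^-\ra\to1-2\,\frac{1-aq^{k+1}}{1-a},
\]
and so $\la\varphi_k^-,Y\varphi_k^-\ra\to aq^k$.
\end{proof}

\subsection{Transition probabilities}

Let $J$ be the Jacobi matrix on $\ell^2(\mathbb Z_{\ge0})$ with
\[
J_{nn}=(1+a)q^n,\qquad J_{n+1,n}=J_{n,n+1}=\sqrt{-aq^n(1-q^{n+1})}.
\]
It is compact, and it is the Jacobi matrix of \eqref{rec}. By the
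orthogonality relation recalled in the Introduction, $J$ has an orthonormal
basis of eigenvectors, with the simple eigenvalues $\mu_k^\pm$. The $n$-th
component of the unit eigenvector for $\mu_k^\pm$ has squared modulus
$P^\pm_{k,n}$.

\begin{proof}[Proof of Theorem \ref{main1}]
Put $Y=Y(0)$. For $s<0$, multiply the functions $\varphi_n(s)$ successively by
phases so that all $Y_{n+1,n}(s)$ become nonnegative. Define a unitary
operator $\Omega(s):L^2(\R)\to\ell^2$ by
\[
(\Omega(s)\psi)_n=\la\varphi_n(s),\cU(s,0)\psi\ra .
\]
By \eqref{cons} and Proposition \ref{minus}, the uniformly bounded operators
$\Omega(s)Y\Omega(s)^*$ converge weakly to $J$ as $s\to-\infty$.

By Lemma \ref{tight} and a diagonal argument, every sequence $s\to-\infty$ has
a subsequence along which $\Omega(s)$ converges strongly to an isometry
$\Omega$. Passing to the weak limit in
$\Omega(s)Y\psi=(\Omega(s)Y\Omega(s)^*)\,\Omega(s)\psi$, we find
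\begin{equation}\label{inter}
\Omega Y=J\Omega .
\end{equation}
So $Y$ is unitarily equivalent to the restriction of $J$ to a closed invariant
subspace. In particular, $Y$ has an orthonormal basis of eigenvectors, and its
eigenvalues are simple and lie among the $\mu_k^\pm$.

Put $f_k^\pm(t)=\cU(0,t)\varphi_k^\pm(t)$. For each sign and each $t>0$, these
vectors are orthonormal. By \eqref{cons} and Proposition \ref{plus},
$\la f_k^\pm,Yf_k^\pm\ra\to\mu_k^\pm$. We claim that each $\mu_k^\pm$ is an
eigenvalue of $Y$, and that its unit eigenvector $v_k^\pm$ satisfies
\begin{equation}\label{conv}
|\la v_k^\pm,f_k^\pm(t)\ra|\to1\qquad(t\to+\infty).
\end{equation}
Take the sign $+$, and assume the claim for all indices less than $k$. Then
the projection of $f_k^+(t)$ onto the span of $v_0^+,\dots,v_{k-1}^+$ tends to
$0$. On the orthogonal complement of this span,
\[
Y\le q^{k+1}+(q^k-q^{k+1})Q,
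\]
where $Q$ is the spectral projection of $Y$ for $q^k$, possibly zero. Since
$\la f_k^+,Yf_k^+\ra\to q^k$, we must have $\|Qf_k^+(t)\|\to1$. This proves
the claim for $k$. For the sign $-$, apply the same argument to $Y/a$.

The vectors $v_k^\pm$ thus form an orthonormal basis of $L^2(\R)$, and
\eqref{conv} gives part (2). By \eqref{inter}, $\Omega v_k^\pm$ is a unit
eigenvector of $J$ for $\mu_k^\pm$. Hence
$|(\Omega v_k^\pm)_n|^2=P^\pm_{k,n}$, whichever subsequence was chosen. It
follows that $|(\Omega(s)v_k^\pm)_n|^2\to P^\pm_{k,n}$ as $s\to-\infty$.
Finally,
\[
|\la\varphi_k^\pm(t),\cU(t,s)\varphi_n(s)\ra|=|(\Omega(s)f_k^\pm(t))_n| .
\]
By \eqref{conv}, we may replace $f_k^\pm(t)$ by $v_k^\pm$ on the right, with
an error which tends to $0$ uniformly in $s$. This proves part (1).
\end{proof}

\section{Continuous limit}\label{sec3}

That the critical region of \eqref{CW} is described by a quartic oscillator is
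well known in physics \cite{AQRJ}, \cite{DEKM}. In this section we prove it,
together with the estimates needed outside that region.

\subsection{Spin system}

The evolution \eqref{CW} preserves the symmetric subspace. We use the
Holstein--Primakoff realization of this subspace \cite{HP}. On
$L^2(\R,d\xi)$, put $b=(\xi+\partial_\xi)/\sqrt2$ and $\nh=b^*b$. Let
$|n\ra$ be the eigenbasis of $\nh$, and let $\Pi_N$ be the projection onto
$\nh\le N$. The symmetric subspace is identified with the range of $\Pi_N$, in
such a way that
\[
S_1=N-2\nh,\qquad S_3=S_++S_+^*,\qquad S_+=b^*(N-\nh)_+^{1/2}.
\]
We also put $S_2=i(S_+-S_+^*)$. These formulas define operators on the
Schwartz space of the whole line, and they commute with $\Pi_N$. Thus, to use
\eqref{Duh}, we may construct approximate solutions in $\cS$ and then apply
$\Pi_N$. This does not increase the remainder, and
\begin{equation}\label{proj}
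\|f-\Pi_Nf\|\le N^{-1}\|\nh f\| .
\end{equation}

Since $|(1-u)_+^{1/2}-1+u/2|\le u^2$ for $u\ge0$, we have
\begin{equation}\label{HPexp}
S_+=\sqrt N\,b^*-\frac{b^*\nh}{2\sqrt N}+\mathcal R,\qquad
\|(\nh+1)^j\mathcal Rf\|\le C_jN^{-3/2}\|(\nh+1)^{j+5/2}f\| ,
\end{equation}
and the same bound holds for $\mathcal R^*$.

We pass to a frame which follows the classical minimum of the energy. Put
$\vartheta(s)=0$ for $s\le\frac12$, and
\[
\vartheta(s)=\pm\arccos\frac{1-s}s\qquad(s>\tfrac12),
\]
where the sign selects the well. Put $G(s)=\exp(-i\vartheta S_2/2)$,
$c=\cos\vartheta$, $d=\sin\vartheta$ and $m=\max(s,1-s)$. On the range of
$\Pi_N$,
\[
G^*S_1G=cS_1-dS_3,\qquad G^*S_3G=cS_3+dS_1 .
\]
We have $d(1-s-sc)=0$. Hence, for $s\ne\frac12$, the function $G^*\Psi$
satisfies $i\partial_s(G^*\Psi)=T\widetilde H\,G^*\Psi$, where, up to a real
scalar,
\begin{equation}\label{rot}
\widetilde H=2m\nh-\frac{sc^2}{2N}S_3^2+\frac{scd}N(\nh S_3+S_3\nh)
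-\frac{2sd^2}N\nh^2-s\gamma(cS_3-2d\nh)-\frac{\vartheta'}{2T}S_2 .
\end{equation}
By \eqref{HPexp}, the leading part of \eqref{rot} is, up to a scalar, the
oscillator
\begin{equation}\label{osc}
-m\partial_\xi^2+(m-sc^2)\xi^2 .
\end{equation}
Here $m-sc^2$ equals $1-2s$ for $s<\frac12$, and $(2s-1)/s$ for $s>\frac12$.
Let $\psi_k(s)$ be the normalized eigenfunctions of \eqref{osc}. Then
$\psi_k(0)=\psi_k(1)=|k\ra$. Moreover, $G(1)|k\ra$ is the eigenvector of $S_3$
with the eigenvalue $\pm(N-2k)$.

The scales of the critical region are
\begin{equation}\label{scales}
\Lambda=(2N/\hbar^2)^{1/6},\qquad \kappa=\frac{\Lambda^2}{4N}\asymp N^{-2/3}.
\end{equation}

\begin{lemma}\label{adia}
Fix $k$, and let $L\ge1$. Across each of the intervals
$[0,\frac12-\kappa L]$ and $[\frac12+\kappa L,1]$, the evolution \eqref{CW}
maps the value of $G\Pi_N\psi_k$ at one endpoint to its value at the other
endpoint, up to a phase and an error $O(L^{-3/4})$. The constant does not
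depend on $N$ or $L$.
\end{lemma}

\begin{proof}
Put $\delta=|s-\frac12|$ and $\varepsilon=N^{-1/2}\delta^{-3/4}$. On the two
intervals, $\varepsilon=O(L^{-3/4})$. The level spacing $\omega$ and the width
$\ell$ of the oscillator \eqref{osc} are
\[
\omega=2\sqrt{m(m-sc^2)}\asymp\delta^{1/2},\qquad
\ell=\Bigl(\frac m{m-sc^2}\Bigr)^{1/4}\asymp\delta^{-1/4}.
\]
Hence, for $j=1,2,3$, the quantity $\omega\varepsilon^j$ has the order
\[
N^{-1/2}\delta^{-1/4},\qquad N^{-1}\delta^{-1},\qquad N^{-3/2}\delta^{-7/4},
\]
respectively.

We work in the variable $\zeta=\xi/\ell$. On a fixed Hermite function of
$\zeta$, each of $b$ and $b^*$ counts as $\ell$, and $\partial_\xi$ counts as
$\ell^{-1}$. We also have $d=O(\delta^{1/2})$,
$\vartheta'=O(\delta^{-1/2})$ and $\gamma,T^{-1}=O(N^{-1})$. Insert
\eqref{HPexp} into \eqref{rot}. Apart from \eqref{osc}, the terms fall into
three groups.
\begin{itemize}
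\item The leading terms of $N^{-1}d\,(\nh S_3+S_3\nh)$, $\gamma S_3$ and
$T^{-1}\vartheta'S_2$ have the orders $N^{-1/2}d\,\ell^3$, $N^{-1/2}\ell$ and
$N^{-1/2}\vartheta'\ell^{-1}$. They are $O(\omega\varepsilon)$.
\item The quartic term of $N^{-1}S_3^2$, and the terms $N^{-1}d^2\nh^2$ and
$\gamma d\,\nh$, are $O(\omega\varepsilon^2)$. So is the dilation term, of
order $T^{-1}\ell'/\ell$, which comes from the dependence of $\zeta$ on $s$.
\item All remaining terms are $O(N^{-2}\delta^{-3/2}+N^{-3/2}\delta^{-5/4})$,
and hence $O(\omega\varepsilon^3)$.
\end{itemize}
Let $\nh_\zeta$ be the number operator in $\zeta$. Up to a real scalar, the
generator divided by $T$ is therefore
\[
\omega\,(\nh_\zeta+\varepsilon P_1+\varepsilon^2P_2)+O(\omega\varepsilon^3).
\]
Here $P_1$ and $P_2$ are symmetric polynomials in $\zeta,\partial_\zeta$ of
degree at most $4$. Their coefficients are $O(1)$, and the derivatives of these
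coefficients in $s$ are $O(\delta^{-1})$.

Let $u_0$ be the $k$-th Hermite function of $\zeta$. Let $Z$ be the inverse of
$\nh_\zeta-k$ on $u_0^\perp$, extended by $Zu_0=0$. Put
\begin{align*}
\lambda_1&=\la u_0,P_1u_0\ra,& u_1&=-ZP_1u_0,\\
\lambda_2&=\la u_0,P_1u_1+P_2u_0\ra,&
u_2&=-Z\bigl((P_1-\lambda_1)u_1+P_2u_0\bigr).
\end{align*}
The numbers $\lambda_1$ and $\lambda_2$ are real. The function
$u=u_0+\varepsilon u_1+\varepsilon^2u_2$ is a combination of a bounded number
of Hermite functions. It satisfies
\[
(\nh_\zeta+\varepsilon P_1+\varepsilon^2P_2
-k-\varepsilon\lambda_1-\varepsilon^2\lambda_2)\,u=O(\varepsilon^3),\qquad
\partial_su=O(\varepsilon/\delta).
\]
After multiplication by the corresponding phase, $u$ is an approximate
solution, with remainder
\[
O(T\omega\varepsilon^3+\varepsilon/\delta)=O(N^{-1/2}\delta^{-7/4}).
\]
The integral of this remainder over $\delta\ge\kappa L$ is $O(L^{-3/4})$.
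Since also $u-u_0=O(L^{-3/4})$, the lemma follows from \eqref{Duh}.
\end{proof}

\subsection{Limit in the critical region}

We now identify $L^2(\R,d\xi)$ with $L^2(\R,dx)$ by the unitary dilation
$\xi=\Lambda x$, and we put $s=\frac12+\kappa t$. In this subsection $L$ is
fixed, and $N\to\infty$.

\begin{lemma}\label{window}
(1) For $f\in\cS$, the evolution \eqref{CW} from $t=-L$ to $t=L$ maps $\Pi_Nf$
to $\cU(L,-L)f$, up to a phase and an error $o(1)$.

(2) With a suitable choice of signs of the eigenfunctions,
\[
\Pi_N\psi_n(\tfrac12-\kappa L)\to\varphi_n(-L),\qquad
G(\tfrac12+\kappa L)\,\Pi_N\psi_k(\tfrac12+\kappa L)\to\varphi_k^\pm(L).
\]
\end{lemma}

\begin{proof}
On bounded subsets of $\cS$, we have $b=\Lambda x/\sqrt2+O(\Lambda^{-1})$ and
$\nh=O(\Lambda^2)$. In particular, $\Pi_Nf\to f$ by \eqref{proj}. From
\eqref{HPexp} we obtain
\begin{gather*}
S_3=\sqrt{2N}\,\Lambda x+O(1),\qquad
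S_2=\sqrt{2N}\,\Lambda^{-1}\hbar^{-1}p+O(1),\\
S_3^2=2N\Lambda^2x^2-\Lambda^4x^4+O(\Lambda^2).
\end{gather*}

(1) The generator of the evolution in $t$ is
$\kappa TH_N=\hbar\Lambda^2H_N$. Up to a real scalar, it equals
\[
-\hbar(1-s)\partial_x^2-2\hbar\kappa\Lambda^4\,tx^2
+\frac{s\hbar\Lambda^6}{2N}\,x^4-s\gamma\hbar\sqrt{2N}\,\Lambda^3x
+O(N^{-1/3}).
\]
By \eqref{scales} and $\gamma=\alpha/(\hbar N)$, this converges to
\[
\hbar^{-1}\bigl(\tfrac12p^2-tx^2+\tfrac12x^4-\alpha x\bigr)
=\hbar^{-1}\bigl(H(t)-\tfrac12t^2\bigr),
\]
uniformly for $|t|\le L$. The functions $\cU(t,-L)f$ form a bounded subset of
$\cS$, so \eqref{Duh} gives (1).

(2) Multiplied by $\hbar^2\Lambda^2$, the oscillator \eqref{osc} converges to
$\frac12p^2+Lx^2$ at $t=-L$, and to $\frac12p^2+2Lx^2$ at $t=L$. Its
eigenfunctions thus converge to $\mathsf h_n^{\sqrt{2L}}$ and
$\mathsf h_k^{2\sqrt L}$, respectively.

At $t=L$ we have $\vartheta\sim\pm\sqrt{8\kappa L}$. Hence $\vartheta S_2/2$
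converges to $\pm\hbar^{-1}\sqrt L\,p$ on bounded subsets of $\cS$. Applying
\eqref{Duh} to the flows of these two operators, we see that $G\Pi_N$
converges strongly to the translation by $\pm\sqrt L$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Up to a phase, $\Psi(0)=|n\ra$. Let $\Phi$ be the solution of \eqref{CW} with
$\Phi(1)=G(1)|k\ra$. The probability in question is
$|\la\Phi(s),\Psi(s)\ra|^2$, for any $s$.

Take $s=\frac12+\kappa L$. By Lemmas \ref{adia} and \ref{window}, up to phases
and errors $O(L^{-3/4})+o(1)$, we have $\Psi(s)=\cU(L,-L)\varphi_n(-L)$ and
$\Phi(s)=\varphi_k^\pm(L)$. Hence
\[
\limsup_{N\to\infty}\Bigl|\,|\la\Phi(1),\Psi(1)\ra|
-|\la\varphi_k^\pm(L),\cU(L,-L)\varphi_n(-L)\ra|\,\Bigr|=O(L^{-3/4}).
\]
Let $L\to\infty$, and apply Theorem \ref{main1}.
\end{proof}

\appendix
\section{Appendix: Two-level systems}

The following three systems are classical. Part (1) is the Landau--Zener
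formula \cite{Zen}. Systems with a term $1/u$, as in parts (2) and (3), are
known as Coulomb models; see \cite{Sin}. We derive these two parts to fix the
signs and constants.

\begin{lemma}\label{two}
Let $\beta,g>0$, and let $a=-e^{-\pi\alpha}$. In each case below, let $y(u)$
be the $\C^2$-valued solution with $y(L)=e_1$, and let $L\to\infty$.

(1) For $iy'=(\beta u\sigma_3+g\sigma_1)y$, we have
$|y_1(-L)|^2\to e^{-\pi g^2/\beta}$.

(2) For $iy'=-\bigl(\sigma_3+\frac\alpha{2u}\sigma_1\bigr)y$, we have
\[
\lim_{u\to0}\la y,\sigma_1y\ra\to\frac{1+a}{1-a}.
\]
More generally, let $\rho$ be the matrix of the form
$\lim_{u\to0}\la y,\sigma_1\tilde y\ra$ in terms of the values of two
solutions $y,\tilde y$ at $u=L$. Then $\rho_{22}=-\rho_{11}$ and
$|\rho_{12}|^2=1-\rho_{11}^2$.

(3) For $iy'=\bigl((2u-\frac\alpha{2u})\sigma_3+g\sigma_1\bigr)y$, we have
\[
\lim_{u\to0}|y_1(u)|^2\to\frac{e^{-\pi g^2/4}-a}{1-a}.
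\]
\end{lemma}

\begin{proof}[Proof of (2) and (3)]
Put $\nu=\alpha/2$. Let $M$ be Kummer's function. For $\zeta\to\infty$ along
the imaginary axis, with principal branches, we have \cite[13.7.2]{DLMF}
\[
M(A,B,\zeta)=\frac{\Gamma(B)}{\Gamma(B-A)}(-\zeta)^{-A}(1+o(1))
+O\bigl(|\zeta|^{\operatorname{Re}(A-B)}\bigr).
\]
After removal of the factor $u^{i\nu\sigma_1}$ in (2), or $u^{i\nu\sigma_3}$
in (3), the propagator has a unitary limit at $u=0$. We may therefore compute
each transition probability in the opposite direction, from $u=0$ to $u=L$.

(2) The case $\nu=0$ is immediate. For $\nu\ne0$, elimination of $y_2$ gives
\[
(u\partial_u+iu)(u\partial_u-iu)y_1=-\nu^2y_1 .
\]
The solution asymptotic to $u^{i\nu}(e_1+e_2)/\sqrt2$ at $u=0$ thus has
\[
y_1=2^{-1/2}u^{i\nu}e^{iu}M(i\nu,1+2i\nu,-2iu).
\]
Hence
\[
|y_1(\infty)|^2=\frac{e^{\pi\nu}}2
\left|\frac{\Gamma(1+2i\nu)}{\Gamma(1+i\nu)}\right|^2
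=\frac{e^{\pi\nu}}{2\cosh\pi\nu}=\frac1{1-a}.
\]
This is the limiting probability that $\sigma_1=1$ at $u=0$, which gives the
first assertion. The second holds because $\rho$ is unitarily conjugate to
$\sigma_1$.

(3) Put $y_1=u^{i\nu}e^{-iu^2}f$. Elimination of $y_2$ gives
\[
-f''+i(4u-2\nu/u)f'=g^2f .
\]
In the variable $\zeta=2iu^2$, this is Kummer's equation. The solution
asymptotic to $u^{i\nu}e_1$ at $u=0$ has
$f=M(ig^2/8,\frac12+i\nu,2iu^2)$. Using
$|\Gamma(\frac12+ir)|^2=\pi/\cosh\pi r$, we obtain
\[
|y_1(\infty)|^2=e^{-\pi g^2/8}\,\frac{\cosh\pi(\nu-g^2/8)}{\cosh\pi\nu}
=\frac{e^{-\pi g^2/4}-a}{1-a}. \qedhere
\]
\end{proof}

\end{document}
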